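# Every non-null set smaller than the continuum may have an ℵ₁-saturated part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a measurable cardinal, we force that non(null) < 𝔠 and that every non-null set of size less than 𝔠 has a subset of the same outer measure which cannot be divided into uncountably many non-null sets. In this model a set contains an indivisible non-null set exactly when it contains a non-null set of size less than 𝔠. One measurable cardinal does not suffice to remove the bound on the size: the unrestricted statement implies that 0† exists.

## Annotated Content

**§0 Introduction**
[Background, results and notation.]

**§1 The iteration and its limits**
[Labelled Cohen reals are followed by generics with partial memory. Suitably uniform sequences of conditions meet the generic filter infinitely often.]

**§2 The null ideal may be densely ℵ₁-saturated below the continuum**
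[If an arbitrary real can avoid a fresh generic null set, then finitely many stages account for this. Rowbottom's theorem then finds a saturated subset in any small non-null set.]

**§3 The meagre ideal in the same model**
[It is somewhere ℵ₁-saturated.]

**§4 One measurable cardinal cannot remove the bound on the size**
[We use increasing ω-sequences from a saturated set.]

## §0 Introduction

Call a set of reals *saturated* if it is non-null and cannot be divided into uncountably many non-null sets, that is, if the null ideal restricted to it is ℵ₁-saturated. Whether such a set can exist is a question going back to Ulam. Countable divisions are always possible, by Gitik and Shelah [GiSh:582]. Komjáth [Ko] obtained the category analogue of a saturated set from a measurable cardinal, and Shelah [Sh:619] obtained a saturated set from the same hypothesis. Later Kumar and Shelah made both ideals somewhere ℵ₁-saturated in one model [KuSh1], and realized various other σ-ideals as restrictions of the null ideal [KuSh2].

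These theorems produce particular sets. We ask which non-null sets can contain a saturated set. There is a classical obstruction.

**0.1 Observation.** If $Y$ is non-null and all its subsets of size $<\mathfrak c$ are null, then $Y$ can be divided into $\mathfrak c$ non-null sets.

*Proof.* Recursively choose distinct points $y_{N,i}\in Y\setminus N$, for $N$ a Borel null set and $i<\mathfrak c$, and group them according to $i$. □

Our main result is that this may be the only obstruction.

**0.2 Theorem.** Let $\kappa$ be measurable and $\lambda=\lambda^{\aleph_0}\ge 2^\kappa$. Some c.c.c. forcing notion of cardinality $\lambda$ forces the following.

(a) $\mathrm{non(null)}=\kappa<\lambda=\mathfrak c$.

(b) **Every** non-null set of size $<\mathfrak c$ has a subset of size $\kappa$ and of the same outer measure on which the null ideal is $\kappa$-complete and $\aleph_1$-saturated.

(c) The meagre ideal is $\aleph_1$-saturated on some non-meagre set.

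Thus the theorems of [Ko], [Sh:619] and [KuSh1] hold in this model, and the saturated sets are dense among the non-null sets of size $<\mathfrak c$. By 0.1, and because $\aleph_1$-saturated σ-ideals are precipitous, we get:

**0.3 Corollary.** In this model a set of reals has a saturated subset if and only if it has a non-null subset of size $<\mathfrak c$. The null ideal restricted to any non-null set of size $<\mathfrak c$ is precipitous.

One would like to delete "of size $<\mathfrak c$" from 0.2(b). With the given hypothesis this cannot be done.

**0.4 Theorem.** If every non-null set has a saturated subset, then $0^\dagger$ exists.

Since $0^\dagger$ gives a set model with a measurable cardinal, the unrestricted statement has strictly greater consistency strength than Theorem 0.2. I do not know whether it is consistent relative to stronger hypotheses.

The pattern of the forcing, labelled Cohen reals followed by partial random reals, is from [Sh:619]. So are the automorphism argument in 1.3 and the decreasing cardinals in 1.7. Limits along finitely additive measures, including averages over finite blocks, come from [Sh:592]; see [KST] and [CMU] for their later development. The forcing used for (c) is a version of Miller's eventually different forcing [Mi]. The main new steps are 2.3, which treats an arbitrary name for a real, its use in 2.4, and §4.

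**0.5 Notation.** Reals are members of $2^\omega$, and $q\le p$ means that $q$ is stronger. Leb is the usual measure on $2^\omega$ or $2^{\omega_1}$. For a finite partial function $s$ from $\omega_1$ to $2$, put $\mathrm{Leb}(b\mid s)=\mathrm{Leb}(b\cap[s])/\mathrm{Leb}([s])$.

A Baire subset of $2^{\omega_1}$ is coded as $\{x:x\circ u\in B\}$, where $u:\omega\to\omega_1$ and $B\subseteq 2^\omega$ is Borel. Permutations of $\omega_1$ act on codes through $u$. A *nice name* for a real or a code consists of countably many countable maximal antichains with values attached to their members.

A *test* is a sequence $\langle O_m:m<\omega\rangle$ of open subsets of $2^\omega$ with $\mathrm{Leb}(O_m)\le 2^{-m}$. A *mean* is a finitely additive probability measure on $\mathcal P(\omega)$ vanishing on finite sets.

We use two standard theorems; see [Ka].

* (Rowbottom) If $D$ is a normal ultrafilter on $\kappa$, every finite colouring of $[\kappa]^n$ has a homogeneous set in $D$.
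* (Prikry) In a c.c.c. extension, the dual of a nonprincipal $\kappa$-complete ultrafilter of the ground model generates a $\kappa$-complete $\aleph_1$-saturated ideal.

## §1 The iteration and its limits

Each Cohen real will carry a label, the set of stages which remember it. Stage $\xi$ adds random reals over the remembered Cohen reals and the earlier generics. We add $\aleph_1$ random reals at each stage, so that a condition has many independent copies. The eventually different reals serve only for 0.2(c).

**1.1 Convention.** A *labelled set* is a set $L$, containing no ordinals, with a label $g(\alpha)\subseteq\kappa$ for each $\alpha\in L$. Put
$$L_\xi=\{\alpha\in L:\xi\in g(\alpha)\}.$$
For $\gamma<\kappa$, call $L$ *$\gamma$-rich* if every subset of $\gamma$ equals $g(\alpha)\cap\gamma$ for uncountably many $\alpha\in L$. In that case $L$ and $L_\xi$ are $\xi$-rich for all $\xi<\gamma$.

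Let $\mathbb C$ consist of the finite sequences $\langle (U_i,d_i):i<m\rangle$ with $U_i\subseteq 2^\omega$ clopen, $\mathrm{Leb}(U_i)\le 2^{-i}$ and $d_i\in\omega$, ordered by end extension. A generic indexed by $\alpha$ is written $c_\alpha=\langle (U_\alpha(i),d_\alpha(i)):i<\omega\rangle$. It gives the null set
$$N_\alpha=\bigcap_m\bigcup_{i\ge m}U_\alpha(i).$$

**1.2 Definition.** By recursion on $\gamma<\kappa$ we define $P_\gamma(L)$ for all $\gamma$-rich $L$. A condition is a finite function $p$ with $\mathrm{dom}(p)\subseteq L\cup\gamma$ such that:

(a) $p(\alpha)\in\mathbb C$ for $\alpha\in L\cap\mathrm{dom}(p)$;

(b) $p(\xi)=(\dot b_\xi,\sigma_\xi,w_\xi)$ for $\xi\in\gamma\cap\mathrm{dom}(p)$, where $\dot b_\xi$ is a nice $P_\xi(L_\xi)$-name for a Baire subset of $2^{\omega_1}$ of positive measure, $\sigma_\xi\in\omega^{<\omega}$, and $w_\xi\subseteq L\setminus L_\xi$ is finite.

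The order is that of the finite support iteration which begins with the finite support product of copies of $\mathbb C$ indexed by $L$, and at stage $\xi$ forces with $\mathbb B_\xi\times\mathbb E_\xi$. Here:

* $\mathbb B_\xi$ is the measure algebra of $2^{\omega_1}$ as computed in $M_\xi=V[G\cap P_\xi(L_\xi)]$.
* $\mathbb E_\xi$ consists of the pairs $(\sigma,w)$ as in (b). We put $(\sigma',w')\le(\sigma,w)$ if $\sigma\subseteq\sigma'$, $w\subseteq w'$, and $\sigma'(i)\ne d_\alpha(i)$ whenever $\alpha\in w$ and $|\sigma|\le i<|\sigma'|$.

The definition uses $P_\xi(L_\xi)\lessdot P_\xi(L)$, which is proved along with it in 1.3.

Stage $\xi$ adds a point $r_\xi\in2^{\omega_1}$, random over $M_\xi$, and a function $e_\xi\in\omega^\omega$. A pair $(b,(\sigma,w))$ is in the generic filter of this stage if and only if $r_\xi\in b$, $\sigma\subseteq e_\xi$, and $e_\xi(i)\neq d_\alpha(i)$ for all $\alpha\in w$ and $i\ge|\sigma|$.

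Write $p{\restriction}\xi$ for $p{\restriction}(L\cup\xi)$. For a condition or nice name $x$, let $\mathrm{supp}(x)$ be the set of members of $L$ occurring hereditarily in $x$. Let $\mathrm{lev}(x)$ be the set of stages in the domains of conditions occurring hereditarily in $x$, including $x$ itself. Both sets are countable.

**1.3 Fact.** Let $L,L'$ be $\gamma$-rich.

(1) $P_\gamma(L)$ is c.c.c.

(2) A bijection $\pi:L\to L'$ preserving labels below $\gamma$, together with permutations $\pi_\xi$ of $\omega_1$ for $\xi<\gamma$, induces an isomorphism $P_\gamma(L)\to P_\gamma(L')$. The image of $x$ depends only on $\pi{\restriction}\mathrm{supp}(x)$ and on the $\pi_\xi$ with $\xi\in\mathrm{lev}(x)$.

(3) If $L\subseteq L'$, then $P_\gamma(L)=\{p\in P_\gamma(L'):\mathrm{supp}(p)\subseteq L\}$ and $P_\gamma(L)\lessdot P_\gamma(L')$.

*Proof.* We use induction on $\gamma$. Even in the larger universe, $\mathbb B_\xi$ carries a strictly positive finitely additive measure, and $\mathbb E_\xi$ is σ-centered. This gives (1). For (2), rename the members of $L$ throughout, and apply $\pi_\xi$ to the codes at stage $\xi$.

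For (3), the induction hypothesis gives the equality and shows that the two orders agree. Suppose $u\subseteq L$ and $u'\subseteq L'$ are countable. By richness, some permutation of $L'$ preserving labels below $\gamma$ fixes $u$ pointwise and moves $u'$ into $L$. So any condition of $P_\gamma(L')$ can be moved into $P_\gamma(L)$ by an automorphism fixing countably many prescribed conditions of $P_\gamma(L)$. Hence incompatibility is preserved, and so is maximality of the antichains, which are countable. □

**1.4 Definition/Fact.** A condition $p$ is *tight of length $m$* if:

(i) every $p(\alpha)$ and every $\sigma_\xi$ has length $m$, and every $w_\xi$ is contained in $\mathrm{dom}(p)$;

(ii) for the stages $\xi\in\mathrm{dom}(p)$ there are $s_\xi$ and $\varepsilon_\xi>0$ with $\sum_\xi\varepsilon_\xi<1$ and $\Vdash\mathrm{Leb}(\dot b_\xi\mid s_\xi)\ge1-\varepsilon_\xi^2$.

Every condition in $P_\gamma(L)$ has tight extensions of arbitrarily large length.

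*Proof.* We obtain (ii), with the sum below any given $\varepsilon\le 1$, by induction on $\gamma$. The only nontrivial case is $\gamma=\xi+1$ with $\xi\in\mathrm{dom}(p)$. Choose $s_\xi$ and $p'\le p{\restriction}\xi$ forcing $\mathrm{Leb}(\dot b_\xi\mid s_\xi)\ge1-(\varepsilon/2)^2$. Redefine $\dot b_\xi$ to be the whole space whenever this inequality fails. Then apply the induction hypothesis to $p'$ and $\varepsilon/2$.

For (i), add the $w_\xi$ to the domain, lengthen the Cohen entries to a common length, and then lengthen the $\sigma_\xi$. □

**1.5 Fact.** Let $\Xi_0,\Xi_1$ be finitely additive probability measures on two subalgebras of $\mathcal P(\omega)$. Suppose $\Xi_0(X_0)\le\Xi_1(X_1)$ whenever $X_0\subseteq X_1$ are in the respective domains. Then they have a common extension to $\mathcal P(\omega)$.

*Proof.* Comparing level sets shows that $f_0\le f_1$ implies $\int f_0\,d\Xi_0\le\int f_1\,d\Xi_1$ for simple functions over the respective algebras. So $f_0+f_1\mapsto\int f_0\,d\Xi_0+\int f_1\,d\Xi_1$ is a well-defined positive functional. Extend it by the Hahn–Banach theorem. □

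Say that a sequence $\langle w_n:n<\omega\rangle$ of finite subsets of $L$ *escapes from $l$* if, for all $i\ge l$ and $h<\omega$, all sufficiently large $n$ satisfy $d_\beta(i)>h$ for every $\beta\in w_n$.

**1.6 Fact.** Let $W=V[G\cap P_\xi(L)]$, and let $\Xi\in W$ be a mean with $\Xi{\restriction}M_\xi\in M_\xi$. For a sequence $\bar b=\langle b_n:n<\omega\rangle\in M_\xi$ of Baire sets, let $f_{\bar b}\in M_\xi$ be the Radon–Nikodym derivative of
$$a\mapsto\int\mathrm{Leb}(a\cap b_n)\,d\Xi(n).$$
Then in $W[r_\xi,e_\xi]$ there is a mean $\Xi'\supseteq\Xi$ such that:

(a) $\Xi'\{n:r_\xi\in b_n\}=f_{\bar b}(r_\xi)$ for every such $\bar b$;

(b) if $\langle w_n:n<\omega\rangle\in W$ consists of finite subsets of $L\setminus L_\xi$ and escapes from $l$, then
$$\Xi'\{n:e_\xi(i)\ne d_\beta(i)\text{ for all }\beta\in w_n,\ i\ge l\}=1.$$

*Proof.* The displayed set function is dominated by Leb, so $f_{\bar b}$ exists. Every subset of $\omega$ in $M_\xi[r_\xi]$ has the form $X_{\bar b}=\{n:r_\xi\in b_n\}$. If $a\in\mathbb B_\xi$ forces $X_{\bar b}=X_{\bar b'}$, then $f_{\bar b}=f_{\bar b'}$ almost everywhere on $a$. Thus $\Xi_1(X_{\bar b})=f_{\bar b}(r_\xi)$ is well defined. It is finitely additive and extends $\Xi{\restriction}M_\xi$.

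Suppose $X\in W$ and $X\subseteq X_{\bar b}$. Some $a$ in the generic filter forces this over $W$. The set $X'=\{n:a\setminus b_n\text{ is null}\}$ belongs to $M_\xi$, and $X\subseteq X'\subseteq X_{\bar b}$. Hence $\Xi(X)\le\Xi_1(X_{\bar b})$. By 1.5 there is a mean in $W[r_\xi]$ extending $\Xi$ and satisfying (a).

Next, any finite intersection of sets from (b) meets every infinite $X\in W[r_\xi]$. Indeed, given $(\sigma,w)\in\mathbb E_\xi$, take $n\in X$ so large that, for each of the finitely many sequences, $d_\beta(i)\ne\sigma(i)$ for all $\beta\in w_n$ and $l\le i<|\sigma|$. Adding these sets $w_n$ to $w$ forces $n$ into the intersection. Now apply 1.5 again, with the two-valued measure of the filter generated by the sets in (b). □

**1.7 Claim.** Let $L$ be $\gamma$-rich, $t\in P_0(L)$, and $R\subseteq\gamma$ finite. Suppose that for each $\xi\in R$ we are given:

(i) $s_\xi$ and $\varepsilon_\xi>0$, where $\sum_{\xi\in R}\varepsilon_\xi<1$;

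(ii) a $P_\xi(L_\xi)$-name for a sequence $\langle b^\xi_n:n<\omega\rangle$ of Baire sets with $\mathrm{Leb}(b_n^\xi\mid s_\xi)\ge1-\varepsilon_\xi$;

(iii) $(\sigma_\xi,w^\xi)\in\mathbb E_\xi$, and a $P_0(L)$-name for a sequence $\langle w^\xi_n:n<\omega\rangle$ of finite subsets of $L\setminus L_\xi$ escaping from $|\sigma_\xi|$.

Then some extension of $t$ forces that for infinitely many $n$:

$(*)_n$ for every $\xi\in R$, the pair $(b^\xi_n,(\sigma_\xi,w^\xi\cup w^\xi_n))$ is in the generic filter of stage $\xi$.

*Proof.* The data involve only countably many members of $L$. They are therefore data for some $\gamma$-rich $L^0\subseteq L$ in which each label below $\gamma$ occurs exactly $\aleph_1$ times. Such an $L^0$ embeds into every $\gamma$-rich set. By 1.3 it suffices to prove the claim, for all data with the given $R$, in one $\gamma$-rich set $L^*$ of our choice.

Write $R=\{\xi_1<\dots<\xi_k\}$, and put $\theta_i=(2^\kappa)^{+(k-i)}$ for $i\le k$. Then $\theta_i^{\aleph_0}=\theta_i$. Take $L^*$ of size $\theta_0$ and assign the labels on $\gamma\setminus R$, using each pattern $\theta_0$ times. We choose the sets $L^*_{\xi_i}$ successively, together with names for an increasing sequence of means. After step $i$, each pattern on $(\gamma\setminus R)\cup\{\xi_1,\dots,\xi_i\}$ will occur at least $\theta_i$ times.

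At step $i$ the forcing $P_{\xi_i}(L^*)$ is already determined. Choose a name $\dot\Xi$ in it for a mean extending the preceding mean, if there is one. To each nice name $\dot X$ for a subset of $\omega$, assign a nice name for the real $\dot\Xi(\dot X)$.

Only $\theta_i$ nice names have support in a given set of size $\theta_i$. So a closure construction of length $\omega_1$ gives $E\subseteq L^*$ of size $\theta_i$ such that:

* $E$ contains $\theta_i$ elements of each current pattern;
* if $\mathrm{supp}(\dot X)\subseteq E$, then the name assigned to $\dot X$ has support in $E$.

Declare $L^*_{\xi_i}=E$. Since $\theta_i<\theta_{i-1}$, the requirement on patterns is maintained. The closure property ensures $\Xi{\restriction}M_{\xi_i}\in M_{\xi_i}$. Extend $\Xi$ through stage $\xi_i$ by 1.6.

At the end we have a mean $\Xi^*$ satisfying 1.6(a),(b) at every $\xi\in R$. Now let data for $L^*$ be given. The function $f_{\bar b^\xi}$ has average at least $1-\varepsilon_\xi$ on $[s_\xi]$. So
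$$b^\xi_*=\{x:f_{\bar b^\xi}(x)\ge1-\varepsilon_\xi\}$$
is a set of positive measure coded in $M_\xi$. Extend $t$ by the entries $(\dot b_*^\xi,\sigma_\xi,w^\xi)$ for $\xi\in R$. This condition forces
$$\Xi^*\{n:(*)_n\}\ge1-\sum_{\xi\in R}\varepsilon_\xi>0.\qquad\square$$

## §2 The null ideal may be densely ℵ₁-saturated below the continuum

Fix a normal ultrafilter $D$ on $\kappa$. Let $\Lambda=D\times\lambda$, with labels $g(A,i)=A$. This set is $\gamma$-rich for all $\gamma<\kappa$, because $D$ is closed under bounded changes. Our forcing is
$$P=\bigcup_{\gamma<\kappa}P_\gamma(\Lambda).$$
It is c.c.c., has cardinality $\lambda$, and forces $\mathfrak c=\lambda$.

Say that $\xi$ *sees* a nice name $\tau$ if $\tau$ is a $P_\xi(\Lambda_\xi)$-name, that is, if $\mathrm{supp}(\tau)\subseteq\Lambda_\xi$ and $\mathrm{lev}(\tau)\subseteq\xi$.

**2.1 Fact.** For each nice name $\tau$, the set of $\xi$ which see $\tau$ belongs to $D$. Consequently $\{r_\xi{\restriction}\omega:\xi<\kappa\}$ is forced to be non-null.

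*Proof.* The first set contains a tail of $\bigcap\{g(\alpha):\alpha\in\mathrm{supp}(\tau)\}$. If $\xi$ sees a name for a test, then $r_\xi{\restriction}\omega$ is outside the intersection of that test. □

We have to find saturated subsets in sets whose members need not resemble the $r_\xi$. For this we attach finite sets of stages to an arbitrary name.

**2.2 Definition.** Fix $q_0\in P$, and let $\dot y$ be a nice name for a real. Put $v(\dot y)=\mathrm{lev}(\dot y)\cup\mathrm{lev}(q_0)$, a countable set.

A finite $F\subseteq\kappa$ *guards* $\dot y$ if, for every nice name $\dot O$ for a test which is seen by all $\xi\in F$,
$$q_0\not\Vdash\dot y\in\bigcap_m\dot O_m.$$
The empty set guards no name, since singletons are null.

**2.3 Main Fact.** Suppose $\alpha\in\Lambda\setminus(\mathrm{supp}(\dot y)\cup\mathrm{supp}(q_0))$ and $q_0\not\Vdash\dot y\in N_\alpha$. Then some finite $F\subseteq g(\alpha)\cap v(\dot y)$ guards $\dot y$.

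*Proof.* By 1.4 there is a tight $p\le q_0$, of some length $m$, with $\alpha\in\mathrm{dom}(p)$ and
$$p\Vdash\dot y\notin U_\alpha(m).$$
Use the notation of 1.2 and 1.4 for $p$. Split $R=\mathrm{dom}(p)\cap\kappa$ into
$$F=R\cap g(\alpha)\cap v(\dot y),\qquad R_1=(R\cap g(\alpha))\setminus v(\dot y),\qquad R_2=R\setminus g(\alpha).$$
We show that $F$ guards $\dot y$. Let $\dot O$ be a nice name for a test seen by all members of $F$. Work in $P_\gamma(\Lambda)$ for a sufficiently large $\gamma$.

*Step 1: Copies of $p$.* Choose a countably infinite set $H\subseteq\Lambda$ of elements with label $g(\alpha)$, disjoint from the supports of $p$, $q_0$ and $\dot y$. Fix an enumeration of $H$.

For $\xi\in R_1$, choose a countable $J_\xi\subseteq\omega_1$ such that $\dot b_\xi$ is forced to depend only on coordinates in $J_\xi$. Choose permutations $\pi^k_\xi$ of $\omega_1$, for $k<\omega$, which fix $\mathrm{dom}(s_\xi)$ pointwise and make the sets $\pi^k_\xi[J_\xi\setminus\mathrm{dom}(s_\xi)]$ pairwise disjoint. At all other stages let $\pi_\xi^k$ be the identity.

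For $\beta\in H$, let $p^{\beta,k}$ be the image of $p$ under the transposition $(\alpha\ \beta)$ and the permutations $\pi^k_\xi$. This automorphism fixes $q_0$ and $\dot y$. Hence
$$p^{\beta,k}\le q_0\quad\text{and}\quad p^{\beta,k}\Vdash\dot y\notin U_\beta(m).\tag{1}$$
Let $b_\xi^{\beta,k}$ be the Baire set in $p^{\beta,k}(\xi)$. It has a $P_\xi(\Lambda_\xi)$-name, and $\mathrm{Leb}(b^{\beta,k}_\xi\mid s_\xi)\ge1-\varepsilon_\xi^2$. Moreover:

* For $\xi\in R_1$ and fixed $\beta$, the sets $b_\xi^{\beta,k}$, $k<\omega$, are independent for $\mathrm{Leb}(\cdot\mid s_\xi)$.
* For $\xi\in R_2$, the set $b_\xi^{\beta,k}$ does not depend on $\beta$, since $\alpha,\beta\notin\Lambda_\xi$.

*Step 2: Imitating the test.* Let $\mathcal U_n$ be the finite family of clopen sets of measure at most $2^{-m}$ which depend only on the first $n$ coordinates. For $U\in\mathcal U_n$, let $\beta(n,U)$ be the first $\beta\in H$ such that
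$$p(\alpha)\subseteq c_\beta,\qquad U_\beta(m)=U,\qquad d_\beta(i)\ge n\ \text{ for }m\le i\le m+n.$$
It exists by genericity, and the function $\beta(\cdot,\cdot)$ belongs to $V[\langle c_\beta:\beta\in H\rangle]$. Put
$$O^n=\bigcup\{[s]:s\in2^n,\ [s]\subseteq O_m\}\in\mathcal U_n.$$
The sets $O^n$ increase to $O_m$.

*Step 3: Averaging.* In $V$, choose positive integers $K_n$ such that
$$\frac1{K_n(1-\varepsilon_\xi)^2}\le\frac{\varepsilon_\xi}{|\mathcal U_n|}\qquad(\xi\in R).$$
For $\xi\in R$ and $U\in\mathcal U_n$ define
$$a_\xi(n,U)=\bigl\{x:\ |\{k<K_n:x\notin b_\xi^{\beta(n,U),k}\}|\le\varepsilon_\xi K_n\bigr\}.$$
Markov's inequality gives $\mathrm{Leb}(a_\xi(n,U)\mid s_\xi)\ge1-\varepsilon_\xi$. For $\xi\in R_1$, independence and Chebyshev's inequality give the better bound $1-\varepsilon_\xi/|\mathcal U_n|$. For $\xi\in R_2$, the set $a_\xi(n,U)$ does not depend on $U$. Set
$$b^\xi_n=\begin{cases}a_\xi(n,O^n)&\text{if }\xi\in F,\\[2pt] \bigcap_{U\in\mathcal U_n}a_\xi(n,U)&\text{if }\xi\in R_1\cup R_2.\end{cases}$$
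In every case
$$\mathrm{Leb}(b_n^\xi\mid s_\xi)\ge1-\varepsilon_\xi\quad\text{and}\quad b^\xi_n\subseteq a_\xi(n,O^n).$$

The sequence $\langle b_n^\xi:n<\omega\rangle$ belongs to $M_\xi$. For $\xi\in R_2$ its definition does not use $\beta(\cdot,\cdot)$. For $\xi\in F\cup R_1$ we have $H\subseteq\Lambda_\xi$, so $\beta(\cdot,\cdot)\in M_\xi$. The test is used only when $\xi\in F$, and these stages see it.

*Step 4: The limit.* Let $t=p{\restriction}(\Lambda\setminus\{\alpha\})$ and $w^\xi=w_\xi\setminus\{\alpha\}$. If $\alpha\in w_\xi$, put $w_n^\xi=\{\beta(n,U):U\in\mathcal U_n\}$; otherwise put $w_n^\xi=\emptyset$. These sequences consist of subsets of $\Lambda\setminus\Lambda_\xi$ and escape from $m$.

By 1.7 there is a generic $G\ni t$ for which $(*)_n$ holds infinitely often. Take such an $n$, and let $\beta=\beta(n,O^n)$. Each $\xi\in R$ has $r_\xi\in a_\xi(n,O^n)$. As $\sum_\xi\varepsilon_\xi<1$, a single $k<K_n$ satisfies $r_\xi\in b_\xi^{\beta,k}$ for all $\xi\in R$.

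The Cohen part of $p^{\beta,k}$ is $t\cup\{(\beta,p(\alpha))\}$, which lies in $G$. Its $\mathbb E_\xi$-parts lie in the generic filters by $(*)_n$. Therefore $p^{\beta,k}\in G$. By (1), $q_0\in G$ and $y\notin U_\beta(m)=O^n$.

This holds for infinitely many $n$, so $y\notin O_m$. Thus $q_0$ does not force $\dot y\in\bigcap_j\dot O_j$. □

**2.4 Claim.** In $V^P$, every non-null set of size $<\lambda$ has a non-null subset of size $\kappa$ on which the null ideal is $\kappa$-complete and $\aleph_1$-saturated.

*Proof.* Let $q_0$ force that $\dot Y$ is non-null and has size $<\lambda$. After strengthening $q_0$, we have in $V$ a set $\mathcal Y$ of fewer than $\lambda$ nice names whose values are forced by $q_0$ to make up $\dot Y$. Guards are taken with respect to this $q_0$.

For each $A\in D$, choose $\alpha_A$ with label $A$ outside the supports of $q_0$ and of all members of $\mathcal Y$. This is the only use of the bound on the size. By 2.3:

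$(\otimes)$ If $\dot y\in\mathcal Y$ has no guard contained in $A\cap v(\dot y)$, then $q_0\Vdash\dot y\in N_{\alpha_A}$.

Let $S_n$ be the set of $F\in[\kappa]^n$ which guard some member of $\mathcal Y$. Choose $A_0\in D$ homogeneous for all the $S_n$. Since $q_0$ forces $\dot Y\not\subseteq N_{\alpha_{A_0}}$, statement $(\otimes)$ shows that $[A_0]^n\subseteq S_n$ for some $n$. Take the least such $n$. Then $n\ge1$, and no subset of $A_0$ of size $<n$ guards any member of $\mathcal Y$. For each $F\in[A_0]^n$, choose $\dot y_F\in\mathcal Y$ guarded by $F$.

There is $A_1\subseteq A_0$ in $D$ such that
$$v(\dot y_F)\cap A_1\subseteq F\qquad\text{for all }F\in[A_1]^n.\tag{2}$$
To see this, colour $u=\{u_0<\dots<u_n\}\subseteq A_0$ by the set of $i$ such that $u_i\in v(\dot y_{u\setminus\{u_i\}})$, and take $A_1$ homogeneous. Suppose $i$ belongs to the constant colour. Choose $F\in[A_1]^n$ leaving uncountably many points of $A_1$ in the $i$-th position. All these points lie in the countable set $v(\dot y_F)$, which is impossible. So the colour is empty, and (2) follows.

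Let $A\subseteq A_1$ be in $D$, and let $F\in[A_1]^n\setminus[A]^n$. By (2), any guard of $\dot y_F$ inside $A\cap v(\dot y_F)$ would be a proper subset of $F$, contrary to the minimality of $n$. So $(\otimes)$ gives
$$q_0\Vdash\{\dot y_F:F\in[A_1]^n\setminus[A]^n\}\subseteq N_{\alpha_A}.\tag{3}$$

On the other hand, $q_0$ does not force that $\dot Z=\{\dot y_F:F\in[A_1]^n\}$ is null. Otherwise it would force $\dot Z\subseteq\bigcap_m\dot O_m$ for some nice name $\dot O$ for a test. By 2.1 there is $F\in[A_1]^n$ all of whose members see $\dot O$. This contradicts the fact that $F$ guards $\dot y_F$.

So some $q_1\le q_0$ forces that $\dot Z$ is non-null. Work in $V[G]$ with $q_1\in G$. Let $I$ be the ideal on $[A_1]^n$ generated by the sets $[A_1]^n\setminus[A]^n$, for $A\in D$. By the theorems of Rowbottom and Prikry, $I$ is $\kappa$-complete and $\aleph_1$-saturated. By (3), the proper σ-ideal
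$$J=\{S\subseteq[A_1]^n:\{y_F:F\in S\}\text{ is null}\}$$
contains $I$.

Take a maximal family of $I$-positive members of $J$ which are pairwise disjoint modulo $I$. It is countable, so its union $S^*$ belongs to $J$. By maximality, $S\in J$ if and only if $S\setminus S^*\in I$. Hence $J$ is $\kappa$-complete and $\aleph_1$-saturated.

A subset of $Z$ is null exactly when its preimage under $F\mapsto y_F$ belongs to $J$. So the null ideal on $Z$ has the same two properties. In particular $|Z|=\kappa$. Conditions such as $q_1$ are dense below any condition forcing the hypothesis, and the claim follows. □

*Proof of 0.2(a),(b).* Clause (a) follows from 2.1 and 2.4. For (b), take a maximal family of subsets of $Y$ as in 2.4 whose measurable hulls are pairwise disjoint modulo null sets. This family is countable, so the null ideal on its union $Z$ is $\kappa$-complete and $\aleph_1$-saturated. By maximality and 2.4, the part of $Y$ outside the hull of $Z$ is null. Thus $Y$ and $Z$ have the same outer measure. □

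## §3 The meagre ideal in the same model

We work with $\omega^\omega$, which is homeomorphic to a co-countable subset of $2^\omega$.

**3.1 Fact.** If $\xi$ sees a nice name $\dot T$ for a nowhere dense subtree of $\omega^{<\omega}$, then $\Vdash e_\xi\notin[\dot T]$.

*Proof.* Otherwise some tight $p\in P_{\xi+1}(\Lambda)$ of length $m$, with $\xi\in\mathrm{dom}(p)$, forces $e_\xi\in[\dot T]$. Put $\sigma=\sigma_\xi$ and $w=w_\xi$. Then $p{\restriction}\xi$ forces that $\dot T$ contains every $\tau\supseteq\sigma$ satisfying $\tau(i)\ne d_\alpha(i)$ for all $\alpha\in w$ and $m\le i<|\tau|$.

For $\alpha\in w$, choose pairwise disjoint countably infinite sets $H_\alpha$ of elements with label $g(\alpha)$, disjoint from $\mathrm{supp}(p)$. For $h\in\prod_{\alpha\in w}H_\alpha$, let $p^h$ be the image of $p{\restriction}\xi$ under the transpositions $(\alpha\ h(\alpha))$. These transpositions fix $\dot T$, because they move nothing in $\Lambda_\xi$. Let $h_n(\alpha)$ be the first $\beta\in H_\alpha$ with $p(\alpha)\subseteq c_\beta$ and $d_\beta(i)\ge n$ for $m\le i\le m+n$.

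For a stage $\eta<\xi$ in $\mathrm{dom}(p)$, the Baire set in $p^h(\eta)$ depends only on $h{\restriction}(w\cap\Lambda_\eta)$. So the sequence of Baire sets in the $p^{h_n}(\eta)$ belongs to $M_\eta$. Apply 1.7 to these sequences, with
$$t=p{\restriction}(\Lambda\setminus w),\qquad w^\eta=w_\eta\setminus w,\qquad w_n^\eta=h_n[w_\eta\cap w].$$
We obtain a generic $G$ with $p^{h_n}\in G$ for infinitely many $n$. Given any $\tau\supseteq\sigma$, take such an $n$ above the length and all the values of $\tau$. Then $\tau\in T$. So $T$ is not nowhere dense, a contradiction. □

*Proof of 0.2(c).* By 2.1 and 3.1, the set $\{e_\xi:\xi<\kappa\}$ is non-meagre. If $g(\alpha)=A$, then every $e_\xi$ with $\xi\notin A$ is eventually different from $d_\alpha$. So $\{e_\xi:\xi\notin A\}$ is meagre for each $A\in D$. Prikry's theorem now gives $\aleph_1$-saturation, as in 2.4. □

## §4 One measurable cardinal cannot remove the bound on the size

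In §2 finitely many stages sufficed for each real. We now build a non-null set whose members involve infinitely many increasing ordinals. A saturated subset of it yields a singular cardinal which is regular in the inner model for a measurable.

We use the following results; see [J] and [Ka]. A *$\rho$-model* is an inner model $L[U]$ in which $U$ is a normal measure on $\rho$.

(A) (Solovay [So]) Generic ultrapowers by $\aleph_1$-saturated σ-ideals are well-founded. The critical point of such an embedding is weakly inaccessible in $V$ and measurable in an inner model.

(B) (Kunen [Ku]) A $\rho$-model and its normal measure are unique. For $\rho<\rho'$, the $\rho'$-model is an iterated ultrapower of the $\rho$-model. Every subset of $\rho$ in the $\rho$-model is definable there from $U$, ordinals below $\rho$, and members of any prescribed proper class of ordinals.

(C) $0^\dagger$ exists if and only if some $\rho$-model has an elementary embedding into itself with critical point above $\rho$. Set forcing does not add $0^\dagger$.

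(D) (Dodd and Jensen [DJ]) Suppose $0^\dagger$ does not exist, and $L[U]$ is the $\rho$-model for the least possible $\rho$. Then either $L[U]$ or a Prikry extension of it has the covering property: every uncountable set of ordinals is contained in one of its sets of the same cardinality. Prikry forcing adds no bounded subsets of $\rho$, so every singular cardinal below $\rho$ is singular in $L[U]$.

*Proof of 0.4.* Assume every non-null set has a saturated subset. Let $\kappa$ now denote $\mathrm{add(null)}$. Every restriction of the null ideal is $\kappa$-complete.

*Step 1: A function to $\kappa$.* Take a non-null union of $\kappa$ null sets, and a saturated subset $X_0$ of it. The generic embedding for the null ideal on $X_0$ has critical point $\kappa$. By (A), $\kappa$ is weakly inaccessible and there is a $\kappa$-model.

After shrinking $X_0$, some $\pi:X_0\to\kappa$ is forced to represent $\kappa$. It follows that
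$$\pi^{-1}[\kappa\setminus C]\text{ is null for every club }C\subseteq\kappa.\tag{4}$$
Let $X$ be the set of finite modifications of members of $X_0$. Extend $\pi$ to $X$ by giving each new point the value of some finite modification of it in $X_0$. Then (4) still holds, and $X$ has outer measure one by the zero–one law.

*Step 2: Increasing sequences.* Put
$$Y=\{\langle x_n:n<\omega\rangle\in X^\omega:\pi(x_0)<\pi(x_1)<\cdots\}.$$
We claim that $Y$ meets every compact $K\subseteq(2^\omega)^\omega$ of positive product measure. Choose the $x_n$ recursively, keeping the section of $K$ over $(x_0,\dots,x_n)$ of positive measure. By Fubini's theorem, the suitable next points form a Borel set of positive measure. By (4), this set contains members of $X$ with arbitrarily large $\pi$-value. Since $K$ is closed, the resulting sequence lies in $K$.

Thus $Y$ is non-null. Identifying $(2^\omega)^\omega$ with $2^\omega$, let $Y'\subseteq Y$ be saturated. Let $j:V\to M$ be a generic ultrapower for the null ideal on $Y'$, and let $\delta$ be represented by $\langle x_n\rangle\mapsto\sup_n\pi(x_n)$.

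For each club $C\subseteq\kappa$, almost every member of $Y'$ has all its $\pi(x_n)$ in $C$, by (4). Hence
$$M\models\mathrm{cf}(\delta)=\omega,\qquad\delta\in j(C)\text{ for every club }C\subseteq\kappa\text{ in }V.\tag{5}$$
In particular $\kappa\le\delta<j(\kappa)$, and $j$ has critical point $\kappa$. Taking for $C$ the set of cardinals below $\kappa$, we see that $\delta$ is a singular cardinal of $M$.

*Step 3: The inner model.* Suppose $0^\dagger$ does not exist, and let $L[U]$ be the $\rho$-model with $\rho$ least. Then $\rho\le\kappa$. If $\rho<\kappa$, then $|U|\le\rho^+<\kappa$, so $j(U)=U$. Thus $j{\restriction}L[U]$ contradicts (C). So $\rho=\kappa$.

By (B) there is an iteration map $i:L[U]\to L[j(U)]$ with $i(U)=j(U)$. The maps $i$ and $j$ fix all ordinals below $\kappa$, and have a proper class of common fixed ordinals. By (B) they agree on $\mathcal P(\kappa)\cap L[U]$.

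Every ordinal $\zeta<i(\kappa)$ has the form $i(f)(\kappa_1,\dots,\kappa_n)$, where $f:\kappa^n\to\kappa$ is in $L[U]$ and the $\kappa_l\le\zeta$ are critical points of the iteration. Represent $\delta$ in this way, and let $C$ be the club of ordinals closed under $f$. By (5), $\delta\in j(C)=i(C)$, so the $\kappa_l$ cannot all be below $\delta$. Hence $\delta$ is itself a critical point of the iteration, and is therefore regular in $L[j(U)]$.

So in $M$ there is a singular cardinal below $j(\kappa)$ which is regular in $L[j(U)]$. By elementarity, some singular cardinal below $\kappa$ is regular in $L[U]$. This contradicts (D). □

**4.1 Question.** Is it consistent, relative to a supercompact cardinal, that every non-null set has a saturated subset? By Step 1, add(null) would have to be weakly inaccessible in such a model.
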